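# Cutting Corners: A Short Proof that Triangulations Can Be Counted in Subexponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marx and Miltzow showed that the triangulations of $n$ points in the plane can be counted in time $n^{(11+o(1))\sqrt n}$. We give a short, self-contained proof, in which the constant $11$ drops to $7\sqrt2<9.9$. The algorithm is a single recursion on simple polygons with $O(\sqrt n)$ corners. It sorts the triangulations of each polygon by the shortest-path distances between the corners. Only $n^{O(\sqrt n)}$ distance tables can occur, and they suffice to recognize a canonical place to cut. The same recursion counts annotated triangulations.

## 1 Introduction

Let $S$ be a set of $n\ge3$ points in the plane, no three on a line. A *triangulation* of $S$ is a plane straight-line graph on $S$ to which no further segment can be added. Alvarez and Seidel [5] counted triangulations in time $O(2^nn^2)$. The main theorem of Marx and Miltzow [11] lowers this to $n^{(11+o(1))\sqrt n}$. We prove their theorem in a slightly stronger form.

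**Theorem 1 (Counting Triangulations).** *The number of triangulations of $S$ can be computed in time $n^{(7\sqrt2+o(1))\sqrt n}$.*

Every triangulation has a separator of size $O(\sqrt n)$, but usually it has many. An exact count must select one of them, and it must verify the selection without seeing the triangulation. In [11] this is done with two kinds of separators, cactus layers and outgoing paths. They are used by two nested dynamic programs, on rings and on nibbled rings, and both carry constraints that enforce the selection.

Our subproblems carry no such constraints. We count all triangulations of a polygon, grouped by a small summary, and decide afterwards from the summaries of two parts whether the cut between them was the right one.

### 1.1 Preliminaries

We work in a numbered set $X$ of $N$ points, no three on a line. A *polygon* $C$ is a closed region bounded by a simple cycle of segments between points of $X$. We call these segments its *sides* and their endpoints its *corners*. The corners are $v_0,\dots,v_{|C|-1}$ in counterclockwise order, starting with the lowest-numbered one, and indices are taken modulo $|C|$. For corners $u,v$, let $\operatorname{arc}(u,v)$ be the number of sides on the shorter boundary path between them.

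A triangle is *empty* if it contains no point of $X$ besides its corners. A *triangulation of $C$* is a subdivision of $C$ into empty triangles, viewed as a plane graph on $X\cap C$.

A *cut* of $C$ is a directed simple polygonal path $P$ with vertices in $X$ that joins two distinct corners and otherwise runs in the interior of $C$. It divides $C$ into two polygons, the *left part* $L$ and the *right part* $R$. The triangulations $T$ of $C$ that contain $P$ correspond bijectively to the pairs $(T_L,T_R)$ of triangulations of $L$ and $R$.

We use two standard consequences of the Jordan curve theorem.

* **(J1)** Two paths in $C$ meet if their endpoints alternate along the boundary.
* **(J2)** Let $P\ne P'$ be cuts from $u$ to $v$. If $P'$ lies in the left part of $P$, then the left part of $P'$ is a proper subset of the left part of $P$. The same holds for right parts.

Throughout, we set
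$$k=\left\lceil\sqrt{N/2}\,\right\rceil,\qquad K=4k=\sqrt{8N}+O(1).$$
A polygon is *small* if it has at most $K$ corners.

### 1.2 Results

Besides Theorem 1, we obtain the annotated version from [11]. An *annotation* places a string of polynomial length on every vertex and edge. Given a list $\Lambda$ of annotated empty triangles, an annotated triangulation is *valid* if each of its triangles, with its six strings, occurs in $\Lambda$.

**Theorem 2 (Counting with Annotations).** *The valid annotated triangulations of $S$ can be counted in time $n^{(7\sqrt2+o(1))\sqrt n}\cdot|\Lambda|^{(6\sqrt2+o(1))\sqrt n}$.*

The corresponding constants in [11] are $11$ and $12$. The applications given there, such as non-crossing matchings and spanning trees, use this statement as a black box. Our proofs of Theorems 1 and 2 rely on no result of [11].

### 1.3 The Key Ideas

A *shortcut* of a triangulated polygon is a pair of corners that are closer through the interior than along the boundary. Cutting along a shortcut leaves two polygons with fewer corners. If there is no shortcut, then the polygon has fewer than $K$ corners, so we can afford to remove one triangle and gain a corner. Hence small polygons are the only subproblems we need.

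The distances between the corners tell us which shortcut to use. Among the shortest paths that realize it, we take the leftmost. To recognize this path, we give the sides of every polygon cost $2$ and all other edges cost $1$. The cut is then expensive as a boundary of its left part, so any equally short rival on its left shows up in the distances of that part.

Finally, planarity forces the table of distances between $b$ corners to be determined by a $4$-regular multigraph on $b$ vertices. There are therefore few enough tables to try them all.

### 1.4 Related Work

In 1979 and 1980, Gilbert [9] and Klincsek [10] treated polygons without interior points by guessing the triangle on a fixed side. In 2004, Ray and Seidel [13] used this step to count triangulations of point sets. It is our step for triangulations without a shortcut.

Alvarez, Bringmann, Curticapean and Ray [3] later counted with canonical paths through the onion layers of the point set. Alvarez, Bringmann, Ray and Seidel [4] recursed on cycle separators and obtained an approximate count. The exact algorithm of Marx and Miltzow [11], from 2016, is the closest work to ours, and Rote [14] still lists it as the fastest in 2026.

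Overcounting caused by separators also arises in other problems. Nederlof [12] handles it for patterns in planar graphs, in part by inclusion–exclusion. For graphs of bounded treewidth, Zou et al. [15] recognize a canonical separator from logical summaries of the parts, which is the same general plan as ours.

The ingredients of our proof have known sources, although we prove each in the form we need.

* Lemma 6 is the counting argument in the proof of the planar separator theorem by Alon, Seymour and Thomas [2].
* Lemma 5 adapts the unit-Monge encoding of the distances around a face, due to Abboud, Gawrychowski, Mozes and Weimann [1].
* Cutting along leftmost shortest paths is familiar from the enumeration of planar maps, for example in the work of Bouttier and Guitter [7].
* Enclosing the input in a triangle is a standard device that also appears in [11].

What is new here, to our knowledge, is the use of corner distances, with doubled sides, as the state of the counting recursion.

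## 2 Polygon Subproblems

Fix a set of empty triangles, called *allowed*. A triangulation is *allowed* if all its triangles are. Sections 2–4 prove the following statement.

**Theorem 3 (Small Polygons).** *The allowed triangulations of a small polygon can be counted in time $N^{(7\sqrt2+o(1))\sqrt N}$.*

*Proof of Theorem 1 by Theorem 3.* Form $X$ by adding to $S$ the corners of a triangle $\Delta$ that encloses $S$, keeping general position. Fix a triangulation of $\Delta$ that contains the sides of the convex hull of $S$. Call its triangles outside the hull the *frame*. Allow the frame triangles and all empty triangles with corners in $S$.

Only frame triangles can cover the region outside the hull. So the allowed triangulations of $\Delta$ are exactly the triangulations of $S$ with the frame added. Apply Theorem 3 to $\Delta$, with $N=n+3$. ∎

**Definition 4 (Profile).** Let $T$ be a triangulation of a polygon $C$. The sides of $C$ have *cost* $2$, and all other edges of $T$ have cost $1$. Let $D_T(u,v)$ be the cost of a cheapest path from $u$ to $v$ in $T$. The *profile* of $T$ is the table of these values for all corners $u,v$ of $C$.

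Costs always refer to the polygon being triangulated. Thus an edge of a cut costs $1$ in $T$ but $2$ in $T_L$ and $T_R$. All other edges cost the same in $T$ as in their part.

**Lemma 5 (Few Profiles).** *The triangulations of a polygon with $b$ corners have at most $(2b)^{2b}$ different profiles.*

*Proof.* Write $D(i,j)=D_T(v_i,v_j)$ and define the symmetric integer matrix
$$m(i,j)=D(i,j)+D(i+1,j+1)-D(i,j+1)-D(i+1,j).$$
The matrix determines the profile, because for $0\le s<t<b$ telescoping gives
$$\sum_{s\le i<t}\ \sum_{s\le j<t}m(i,j)=-2D(s,t).$$

Let $i\ne j$. A cheapest path from $v_i$ to $v_j$ and a cheapest path from $v_{i+1}$ to $v_{j+1}$ share a vertex, either by (J1) or because they share an endpoint. Exchanging their tails at that vertex gives walks from $v_i$ to $v_{j+1}$ and from $v_{i+1}$ to $v_j$ with the same total cost. Hence $m(i,j)\ge0$.

Next, $D(i,i+1)=2$, since the side costs $2$ and any other path has at least two edges. Thus $m(i,i)=-4$. Every row of $m$ sums to zero, again by telescoping, so $\sum_{j\ne i}m(i,j)=4$.

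The off-diagonal entries therefore describe a $4$-regular multigraph on $b$ labeled vertices, that is, a multiset of $2b$ pairs. As $b\ge3$, the number of such multisets is at most
$$\binom{\binom b2+2b}{2b}\le\binom{b^2}{2b}\le\Big(\frac{eb}{2}\Big)^{2b}\le(2b)^{2b}.\qquad∎$$

## 3 Canonical Cuts

Let $T$ be a triangulation of $C$. A *shortcut* of $T$ is an ordered pair $(u,v)$ of corners with $D_T(u,v)<\operatorname{arc}(u,v)$. If shortcuts exist, the *first shortcut* is the one with the smallest value $D_T(u,v)$, with ties broken lexicographically. These notions depend only on the profile of $T$.

**Lemma 6 (Shortcuts Exist).** *If $|C|=K$, then $T$ has a shortcut.*

*Proof.* Suppose it has none. Let $h(x,y)$ be the least number of edges on a path from $x$ to $y$ in $T$.

We first show that $h=\operatorname{arc}$ on corners. Clearly $h\le\operatorname{arc}$. Conversely, split a path between two corners at every corner it visits. A piece from $x$ to $y$ is either a side or consists of edges of cost $1$. In both cases it has at least $\operatorname{arc}(x,y)$ edges, as there is no shortcut. The triangle inequality for $\operatorname{arc}$ gives $h\ge\operatorname{arc}$.

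For $1\le i\le2k$, let $V_i=\{x:h(v_0,x)=i\}$. Fix $i$, and call an edge *mixed* if exactly one of its endpoints $x$ has $h(v_0,x)<i$. The other endpoint then lies in $V_i$. Every triangle has zero or two mixed edges. Exactly two sides of $C$ are mixed, namely $v_{i-1}v_i$ and $v_{1-i}v_{-i}$.

Link two mixed edges if they belong to a common triangle. The two mixed sides have one link each, and all other mixed edges have two. So a chain of links joins the two sides. Along this chain, consecutive endpoints in $V_i$ are equal or adjacent. Hence $V_i$ contains a path from $v_i$ to $v_{-i}$, and
$$|V_i|>h(v_i,v_{-i})=\min(2i,\,4k-2i).$$
The sets $V_i$ are disjoint. Summing over $i$ gives $N>k(k+1)+k(k-1)=2k^2$, contrary to the choice of $k$. ∎

**Lemma 7 (Leftmost Path).** *Let $(u,v)$ be the first shortcut of $T$.*

*(a) Every cheapest path from $u$ to $v$ is a cut with fewer than $|C|/2$ edges, and both of its parts have fewer than $|C|$ corners.*

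*(b) Exactly one cheapest path $P=p_0\dots p_\ell$ from $u$ to $v$ satisfies, for its left part $L$,*
$$D_{T_L}(p_i,p_j)>j-i\qquad\text{for all }0\le i<j\le\ell.\tag{$*$}$$

*Proof.* (a) Suppose a cheapest path visits a third corner $w$. Then
$$D_T(u,w)+D_T(w,v)=D_T(u,v)<\operatorname{arc}(u,v)\le\operatorname{arc}(u,w)+\operatorname{arc}(w,v).$$
So $(u,w)$ or $(w,v)$ is a shortcut with a smaller value, which is impossible. The path is not a single side either, since its cost is below $\operatorname{arc}(u,v)$. It is therefore a cut, and it has fewer edges than each of the two boundary paths between $u$ and $v$. This gives both bounds.

(b) Let $P^*$ be a cheapest path whose left part has minimum area. We show that a cheapest path $P$ violates $(*)$ if and only if $P\ne P^*$.

"$\Rightarrow$": Let $Q$ be a path from $p_i$ to $p_j$ that costs at most $j-i$ in $T_L$, where $i<j$. It differs from $p_i\dots p_j$, which costs $2(j-i)$ in $T_L$. Replace that subpath of $P$ by $Q$. No edge costs more in $T$ than in $T_L$, so the resulting walk $P'$ costs at most $D_T(u,v)$ in $T$. Costs are positive, so $P'$ is a cheapest path, and by (a) it is a cut. It lies in $L$ and differs from $P$. By (J2) its left part has smaller area than $L$, so $P\ne P^*$.

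"$\Leftarrow$": Let $P\ne P^*$. If $P^*$ lay in the right part of $P$, then by (J2) it would have a smaller right part than $P$, and hence a larger left part. So some edge of $P^*$ runs through the interior of $L$. Extend this edge along $P^*$ in both directions until it first meets $P$, say in $p_i$ and $p_j$ with $i<j$. The resulting path $Q$ lies in $L$ and uses no side of $L$. It therefore costs the same in $T_L$ as in $T$. Both $Q$ and $p_i\dots p_j$ are subpaths of cheapest paths, so this cost is $j-i$, and $(*)$ fails. ∎

**Definition 8 (Canonical Cut).** Let $T$ be a triangulation of a small polygon $C$ that is not an empty triangle.

1. If $T$ has a shortcut, its *canonical cut* is the path of Lemma 7(b).
2. Otherwise, its canonical cut is $v_0wv_1$, where $v_0v_1w$ is the triangle of $T$ on the side $v_0v_1$.

Call a cut *short* if it has at most $K/2$ edges and both of its parts are small.

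**Lemma 9 (Staying Small).** *The canonical cut is a short cut of $C$.*

*Proof.* In case 1 this is Lemma 7(a). In case 2, every edge of $T$ between two corners is a side, since otherwise its endpoints would form a shortcut. If $w$ were a corner, then $C$ would thus be the empty triangle $v_0v_1w$. So $w$ is interior, and $v_0wv_1$ is a cut with $2\le K/2$ edges. Its parts have $3$ and $|C|+1$ corners, and $|C|+1\le K$ by Lemma 6. ∎

## 4 Counting by Profiles

**Lemma 10 (Gluing).** *Let $C$ be a small polygon and $T$ a triangulation of $C$ that contains a cut $P$. Given only $C$, $P$ and the profiles $A$ of $T_L$ and $B$ of $T_R$, we can in polynomial time compute the profile of $T$ and decide whether $P$ is the canonical cut of $T$.*

*Proof.* Build a weighted multigraph $H$ on the corners of $L$ and $R$. Join any two corners $x,y$ of $L$ by an edge of cost $A(x,y)$, and any two corners of $R$ by an edge of cost $B(x,y)$. Add the edges of $P$ with cost $1$.

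Each edge of $H$ is realized by a path in $T$ of at most the same cost. Conversely, take a path in $T$ between vertices of $H$, and split it at all vertices of $H$. Each piece is either an edge of $P$, or it lies in one part and uses no edge of $P$. In the second case it costs the same in that part as in $T$. So each piece can be replaced by an edge of $H$ that costs no more. Distances in $H$ therefore agree with $D_T$, and we obtain the profile of $T$.

The profile tells us which case of Definition 8 applies. In case 1 it also gives the first shortcut $(u,v)$. Then $P$ is canonical exactly if it leads from $u$ to $v$, has $D_T(u,v)$ edges, and satisfies $(*)$. The last condition is read off from $A$. In case 2, $P$ is canonical exactly if it has the form $v_0wv_1$ and the triangle $v_0v_1w$ is empty. ∎

Let $t(C,D)$ be the number of allowed triangulations of $C$ with profile $D$. Write $(P,A,B)\to D$ if the procedure of Lemma 10 computes the profile $D$ and finds $P$ canonical.

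**Lemma 11 (Recursion).** *For every small polygon $C$ other than an empty triangle,*
$$t(C,D)=\sum_{(P,A,B)\to D}t(L,A)\cdot t(R,B),$$
*where $P$ ranges over the short cuts of $C$, with parts $L$ and $R$, and $A,B$ range over the profiles of triangulations of these parts.*

*Proof.* Fix $P$. A triangulation $T$ containing $P$ is allowed if and only if $T_L$ and $T_R$ are. By Lemma 10, the terms belonging to $P$ therefore count the allowed triangulations with profile $D$ and canonical cut $P$. Every triangulation has exactly one canonical cut, and it is short by Lemma 9. ∎

**Algorithm 1.** Count$(C)$ returns the nonzero entries of the table $t(C,\cdot)$.

```
Count(C):
  if a table for C is stored, return it
  t := the all-zero table
  if C is an empty triangle:
      if C is allowed, set t[profile of C] := 1
  else:
      for each short cut P of C, with parts L and R:
          tL := Count(L);  tR := Count(R)
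          for each A with tL[A] > 0 and each B with tR[B] > 0:
              if (P,A,B) -> D for some D:
                  t[D] := t[D] + tL[A] * tR[B]
  store t for C and return it
```

*Proof of Theorem 3.* We run Count$(C)$ and add up the entries of the result. There are finitely many polygons, and the parts of a cut have smaller area than the polygon. So the recursion terminates, and it is correct by induction and Lemma 11.

For the running time, there are $O(N^K)$ small polygons, and each is processed at most once. For each of them we try $O(N^{K/2+1})$ point sequences as cuts. For each cut, Lemma 5 leaves at most
$$(2K)^{4K}=N^{(2+o(1))K}$$
pairs $(A,B)$. All counts are below $2^{N^2}$ and the tables are kept in search trees, so each step takes polynomial time. The total is
$$N^{(1+\frac12+2+o(1))K}=N^{(7\sqrt2+o(1))\sqrt N}.\qquad∎$$

This completes the proof of Theorem 1.

**Remark (On the constant).** One citation lowers the constant further. Ajtai, Chvátal, Newborn and Szemerédi [6] proved that any $m$ points in the plane carry at most $c^m$ non-crossing straight-line graphs, for an absolute constant $c$. A pair $(C,P)$ is determined by the direction of $P$ and the non-crossing graph $\partial C\cup P$, which has at most $3K/2$ vertices. So there are at most
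$$2\sum_{m\le3K/2}\binom Nm c^m=N^{(3/4+o(1))K}$$
pairs. They can be listed within this bound by backtracking over the non-crossing edge sets on each vertex set. The constant then becomes $(\frac34+2)\sqrt8=11/\sqrt2<7.8$.

## 5 Annotated Triangulations

Annotations play no part in the choice of the canonical cut, so they only need to be carried along.

*Proof of Theorem 2.* Add the triangle $\Delta$ and the frame as in Section 2. The *candidates* of a point of $S$, or of a segment between two such points, are the strings that it carries in some member of $\Lambda$. There are at most $|\Lambda|$ of them. The three new points, and the segments incident to them, have the empty string as their only candidate.

Allow the members of $\Lambda$, and allow each frame triangle with every choice of candidates. A valid annotated triangulation of $S$ then extends in exactly one way to an allowed annotated triangulation of $\Delta$, and each of the latter arises in this way.

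A subproblem is now a small polygon together with a candidate on each corner and side. An empty triangle has count $1$ if it is allowed with these strings, and $0$ otherwise. In Lemma 11 we also sum over the candidates for the edges and inner vertices of $P$, and we pass the chosen strings to both parts. Once the strings on $\partial C\cup P$ are fixed, the two parts are triangulated and annotated independently. So the proof of Lemma 11 applies unchanged.

The graph $\partial C\cup P$ has at most $3K/2$ vertices and at most $3K/2$ edges. The number of steps therefore grows by a factor of at most $|\Lambda|^{3K}=|\Lambda|^{(6\sqrt2+o(1))\sqrt n}$, and each step takes time polynomial in $n$ and $|\Lambda|$. ∎
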